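\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\im}{Im}
\def\ground{\mathbf k}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\Ob{\overline{\mathcal O}}
\def\one{\mathbf 1}

\begin{document}

\title[Summable cyclic algebras]{Summable cyclic algebras realize all even graph cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kontsevich's construction of graph cohomology classes to infinite-dimensional cyclic algebras which split into finite-dimensional blocks so that every Feynman sum has finitely many non-zero terms. We prove that every even class arises in this way. This includes non-tautological classes on moduli spaces of curves, classes on $\Out(F_r)$, and the weight systems missed by semisimple Lie algebras.
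\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{K2} associated a class in graph cohomology to any finite-dimensional operadic algebra with a non-degenerate invariant form. An $A_\infty$-algebra gives classes on moduli spaces of curves, a $C_\infty$-algebra gives classes on the groups $\Out(F_r)$, and a Lie algebra gives a weight system. These cohomology groups are large and poorly understood, and one wants to know how much of them algebras can see.

The evidence has been discouraging. Igusa \cite{Ig} and Mondello \cite{Mon} identified the classes of Kontsevich's basic examples with polynomials in the $\kappa$-classes. Homotopy equivalences \cite{HL} and tensor products \cite{AT} of these examples give nothing else, and Morita \cite[Section 5]{Mor} observed that the classes obtained by such methods had all turned out to be tautological. Bar-Natan \cite{BN} conjectured that all weight systems come from semisimple Lie algebras, and Vogel \cite{Vog} showed that they do not, even if superalgebras are allowed.

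Chuang and Lazarev \cite{CL} brought infinite-dimensional algebras into the subject. A cyclic algebra with a Hodge decomposition has a cyclic minimal model, to which Kontsevich's construction applies if the homology is finite dimensional and non-degenerate. The resulting classes are therefore still those of finite-dimensional algebras.

In this article we evaluate graphs in the infinite-dimensional algebra itself. We ask for an orthogonal splitting into finite-dimensional blocks such that only finitely many ways of colouring the edges of any given graph by blocks contribute. We call such algebras \emph{summable}. Our main result says that summable algebras realize every even graph cocycle, exactly and in all genera at once. It is a consequence of a realization theorem for arbitrary modular operads.

The result has two limitations. First, it does not settle the finite-dimensional problem: we have not been able to decide whether a finite-dimensional cyclic $A_\infty$-algebra can have a non-tautological class. Second, the blocks are part of the structure. We show that the class really depends on them, so that there is no invariant of the algebra alone which computes it.

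The closest earlier results are of two kinds. All weight systems are realized by a universal Lie algebra in an abstract tensor category, see \cite{HV,Vog}; our algebras are ordinary vector spaces. Pandharipande and Zvonkine \cite{PZ} realized non-tautological classes in cohomological field theories of finite rank, provided that the classes vanish on the boundary. Our method borrows from several sources. Adjoining generators to an algebra while extending its pairing is the technique of Lambrechts and Stanley \cite{LS} and H\'ajek \cite{Haj}. Lemma \ref{free} is a dg form of the familiar linear independence of graph amplitudes, cf.\ \cite{K1,DGLRS}. The passage to the limit resembles the construction of generic tensors in \cite{HS}. The new ingredient is Proposition \ref{step}, which produces a finite-rank substitute for the missing inverse of the form.

The rest of the introduction states the result for $A_\infty$-algebras. Section 2 relates block decompositions to Hodge decompositions and answers a question left open in \cite{CL}. Section 3 defines algebras over modular operads in infinite dimensions. Section 4 contains the main theorem and examples.

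\subsection{Notation and conventions}
We use $\mathbb Z/2$-graded dg vector spaces over a field $\ground$ of characteristic zero. Bilinear forms are even, graded symmetric and compatible with the differential. A form is \emph{non-degenerate} if its kernel is zero. If $U$ is a finite-dimensional dg subspace on which the form is non-degenerate, $C_U\in U\otimes U$ denotes the inverse tensor; it is an even symmetric cycle. Our formulas describe composites of even chain maps, and we suppress Koszul signs. `Countable' includes finite, and a \emph{cocycle} is an even linear functional vanishing on boundaries.

Modular operads are dg, stable and of countable dimension, see \cite{GK}. We write $\M((n))=\bigoplus_g\M((g,n))$, and $\M((v))$ for the component indexed by the half-edges at a vertex $v$. Cyclic operads $\O$ also have countable dimension and, the unit being omitted, have components $\O((n))$ only for $n\geq3$. The modular closure $\Ob$ is spanned by connected $\O$-decorated graphs, modulo contraction of edges which are not loops. Its vacuum part $\Ob((0))$ is the graph complex of $\O$. As in \cite{CL}, a \emph{cyclic $\O$-algebra} is an $\O$-algebra with an invariant form, which may be degenerate.

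\subsection{Summable $A_\infty$-algebras}
Let $V$ be a cyclic $A_\infty$-algebra, with operations $m_k$ and $m_1=d$. Suppose that $V=V_1\oplus V_2\oplus\cdots$ is an orthogonal sum of finite-dimensional non-degenerate subcomplexes. Take a ribbon graph, possibly with legs carrying vectors of $V$, and colour its edges by positive integers. Place the tensor $\langle m_{k-1}(-,\dots,-),-\rangle$ at each vertex of valence $k\geq 3$ and $C_{V_j}$ on each edge of colour $j$. Contracting these tensors gives a number. The algebra is \emph{summable} if, for each such graph, this number is zero for all but finitely many colourings.

Summing over colourings then gives a cocycle on the ribbon graph complex, which is Kontsevich's cocycle when $V$ is finite dimensional. The homology of this complex is $\bigoplus H_*(M_{g,n};\ground)_{S_n}$, summed over $n\geq1$ and $2g-2+n>0$, see \cite{K1,Cos}.

\begin{theorem}\label{intro}\
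\begin{enumerate}
\item Every element of $\prod_{g,n}H^{\mathrm{even}}(M_{g,n};\ground)^{S_n}$ is the class of a summable cyclic $A_\infty$-algebra of countable dimension. This algebra can be chosen to contain any given cyclic $A_\infty$-algebra of countable dimension.
\item For $g\geq2$, every element of $H^{4g-4}(M_{g,1};\ground)$ is the class of a summable algebra with $m_1=0$. For $g=3$, $g=5$ and $g\geq7$ this group contains non-tautological classes.
\end{enumerate}
\end{theorem}

\section{Block decompositions and Hodge decompositions}

\begin{defi}
A \emph{block decomposition} of a dg vector space $V$ with a form is an orthogonal decomposition $V=\bigoplus_{j\geq1}V_j$ into finite-dimensional dg subspaces, on each of which the form is non-degenerate. Zero blocks are allowed.
\end{defi}

Recall from \cite{CL} that a \emph{harmonious Hodge decomposition} amounts to a splitting $V=\im d\oplus U\oplus W$, where $W$ represents the homology, $U$ is isotropic and $W$ is orthogonal to the other two summands. By \cite[Theorem 2.7]{CL} it exists when $V$ is finite dimensional and non-degenerate.

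\begin{prop}\label{blocks}
A space with a block decomposition has a harmonious Hodge decomposition. If $V$ has countable dimension and the form is non-degenerate on both $V$ and $H(V)$, then $V$ has a block decomposition.
\end{prop}

\begin{proof}
For the first claim take the sum of Hodge decompositions of the blocks.

For the second we adapt Kaplansky's orthogonalization \cite{Kap}. Let us show that a non-zero homogeneous vector $v$ lies in a finite-dimensional non-degenerate dg subspace. If $dv\neq0$, choose a homogeneous $w$ with $\langle dv,w\rangle\neq0$. The pairs $v,dw$ and $w,dv$ have opposite parities and invertible Gram matrices, since $\im d$ is isotropic. So these four vectors span the required subspace. If $v=du$, apply this to $u$. Otherwise $v$ represents a non-zero homology class, and there is a homogeneous cycle $w$ with $\langle v,w\rangle\neq0$. Take $\ground v$ if $\langle v,v\rangle\neq0$, and the span of $v,w$ if not.

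The orthogonal complement of such a subspace again satisfies the hypotheses. Now run through a homogeneous basis of $V$, each time treating the projection of the next basis vector to the complement of the blocks already chosen.
\end{proof}

Chuang and Lazarev expected that $\im d$ need not have an isotropic complement in infinite dimensions, but had no example \cite[Remark 2.8]{CL}. Here is one, of a kind familiar in the theory of quadratic forms \cite{Gro}.

\begin{example}
Let $V$ be the acyclic complex with basis $e_\alpha,f_\alpha,de_\alpha,df_\alpha$, where $\alpha$ runs over an uncountable set, $e_\alpha$ is even and $f_\alpha$ is odd. Put
\[
\langle de_\alpha,f_\beta\rangle=-\langle e_\alpha,df_\beta\rangle=\delta_{\alpha\beta},\qquad \langle e_\alpha,e_\beta\rangle=1,
\]
and let the pairings not determined by symmetry vanish. This form is non-degenerate. A graded complement to $\im d$ contains vectors $e_\alpha+\sum_\beta\lambda_{\alpha\beta}df_\beta$, each sum being finite. If it is isotropic then $\lambda_{\alpha\beta}+\lambda_{\beta\alpha}=1$ for all $\alpha,\beta$. Let $J$ be a countably infinite set of indices. There is a $\beta$ with $\lambda_{\alpha\beta}=0$ for all $\alpha\in J$. Then $\lambda_{\beta\alpha}=1$ for all $\alpha\in J$, a contradiction. Thus $V$ has no harmonious Hodge decomposition.
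\end{example}

\section{Modular operads and their infinite-dimensional algebras}

In this section $\M$ is a modular operad and $\O$ is its genus zero part, a cyclic operad. Let $\M^+$ be obtained by adjoining a unit $\one$ of genus zero with two slots.

\subsection{Correlators}
For an $\O$-algebra $A$ and $n\geq0$ put
\[
D_A((n))=\Big(\bigoplus_{r\geq0}\M^+((n+r))\otimes_{S_r}A^{\otimes r}\Big)\Big/\sim ,
\]
where the summand $\ground\one$ with $n=2$, $r=0$ is omitted. The relation is
\begin{equation}\label{graft}
x\otimes(\dots,p(a_1,\dots,a_s),\dots)\sim(x\circ p)\otimes(\dots,a_1,\dots,a_s,\dots),\qquad p\in\O((s+1)),
\end{equation}
with $p$ grafted into the slot in question. So an element of $D_A((n))$ is an operation with $n$ open slots, the other slots being filled from $A$. These complexes are graded by genus. The map $a\mapsto\one\otimes a$ identifies $A$ with the genus zero part of $D_A((1))$, and $\M((0))$ is a direct summand of $D_A((0))$.

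\begin{defi}
A \emph{system of correlators} on $A$ is a cocycle $T$ on $D_A((0))$.
\end{defi}

The formula $\langle a,b\rangle=T(\one\otimes a\otimes b)$ then makes $A$ a cyclic $\O$-algebra. Indeed, by \eqref{graft} the genus zero part of $T$ is exactly the datum of an invariant form. The part of positive genus is extra information: we impose no relation yet between $T$ and the gluing of two slots of one operation.

For a dg vector space $Y$, let $A[Y]$ be the $\O$-algebra obtained by freely adjoining $Y$ to $A$. It contains $A$ as a retract.

\begin{lem}\label{extend}
There is a decomposition of complexes, compatible with the genus,
\[
D_{A[Y]}((0))=D_A((0))\oplus S^2Y\oplus\bigoplus_{n\geq1}D_A((n))\otimes_{S_n}Y^{\otimes n}.
\]
Hence extending a system of correlators from $A$ to $A[Y]$ is the same as choosing a form on $Y$ and equivariant chain maps $S:D_A((n))\to(Y^{\otimes n})^*$ for $n\geq1$.
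\end{lem}

\begin{proof}
If $F$ is the free algebra on $W$, relation \eqref{graft} identifies $D_F((0))$ with $\bigoplus_n\M^+((n))\otimes_{S_n}W^{\otimes n}$. Take $W=A\oplus Y$. Then $A[Y]$ is the quotient of $F$ by the ideal generated by the differences between formal and actual products of elements of $A$. By \eqref{graft}, a term with an element of this ideal in a slot is a sum of terms with such a difference in a slot. Passing to the quotient therefore imposes \eqref{graft} on the slots filled from $A$, and nothing else. Now sort the terms by the number of slots filled from $Y$. The summand $S^2Y$ comes from the omitted unit.
\end{proof}

\subsection{Diagrams and locally finite algebras}
Let $T$ be a system of correlators on $A$. A \emph{diagram} over $A$ is a connected graph without legs, with each vertex $v$ decorated by an element of $D_A((v))$. In particular, an $\M$-decorated graph with vectors on its legs defines a diagram. Composing along all the edges turns a diagram $\delta$ into an element $\mu(\delta)\in D_A((0))$. This makes sense because every unit has a filled slot, so that no closed chain of units occurs. The \emph{value} of $\delta$ is $T(\mu(\delta))$.

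A \emph{labelling} of $\delta$ assigns to each edge either a formal symbol $\iota$ or an even symmetric cycle in $A\otimes A$. To evaluate it, cut the edges labelled by tensors, insert the tensors into the resulting slots, and multiply the values of the connected components. Thus $\iota$ means `glue using $\M$'; it stands for the inverse of the form, which usually does not exist. We extend the value multilinearly to linear combinations of labels, such as $\iota-C_U$.

If $A$ has a block decomposition, a \emph{colouring} is a labelling of all the edges by tensors $C_{A_j}$.

\begin{defi}\label{lf}\
\begin{enumerate}
\item A \emph{locally finite $\M$-algebra} is an $\O$-algebra $V$ with a system of correlators and a block decomposition, such that for every diagram $\delta$ only finitely many colourings have non-zero value, and these values add up to the value of $\delta$.
\item A cyclic $\O$-algebra with a block decomposition is \emph{summable} if every connected $\O$-decorated graph with vectors on its legs has only finitely many colourings with non-zero value.
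\end{enumerate}
\end{defi}

The second definition involves only the genus zero correlators, that is, only the cyclic algebra. In finite dimensions the first is the usual notion of an algebra over a modular operad.

\begin{lem}\label{class}
For a summable cyclic $\O$-algebra $V$, summation over colourings defines a cocycle $Z_V$ on $\Ob((0))$. A locally finite $\Ob$-algebra is summable, and $Z_V$ is the restriction of its correlators to $\Ob((0))$.
\end{lem}

\begin{proof}
Let $e$ be an edge joining distinct vertices. Since the sum is finite, we may fix the colours of the other edges and sum over the colour of $e$ first. With its other slots filled, the tensor at one end of $e$ has the form $\langle b,-\rangle$ with $b\in V$. Contracting it with $\sum_jC_{V_j}$ returns $b$. So we obtain the value of the graph with $e$ contracted, and $Z_V$ is well defined on $\Ob((0))$. It kills boundaries because each $C_{V_j}$ is a cycle. The last statement is immediate from the definitions.
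\end{proof}

\subsection{Amplitudes without relations}
Let $D=\{D((n))\}_{n\geq1}$ be any collection of dg vector spaces with $S_n$-actions, and put
\[
G(D)=\bigoplus_\Gamma\Big(\bigotimes_{v}D((v))\Big)_{\Aut\Gamma}.
\]
Here $\Gamma$ runs over connected graphs with at least one edge and no legs, and the differential comes from $D$ alone. A \emph{model} is a finite-dimensional dg vector space $Y$ with a non-degenerate form, together with equivariant chain maps $S:D((n))\to(Y^{\otimes n})^*$. Placing $C_Y$ on all the edges gives a cocycle $Z_S$ on $G(D)$.

\begin{lem}\label{free}
Let $f$ be a cocycle on $G(D)$ and let $\delta_1,\dots,\delta_k\in G(D)$. There is a model with $Z_S(\delta_i)=f(\delta_i)$ for all $i$. If $D$ has zero differential, or is purely even, the same can be required of $Y$.
\end{lem}

\begin{proof}
A complex of $S_n$-modules in characteristic zero is a direct sum of finite-dimensional subcomplexes. So the decorations of the $\delta_i$ lie in a finite-dimensional direct summand of $D$. We may replace $D$ by this summand, extending $S$ by zero afterwards.

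Since the graphs are connected, $Z_S$ is additive under orthogonal sums of models. By induction on the number of edges it is therefore enough to prove the following. \emph{For a graph $\Gamma$ and a cocycle $f_\Gamma$ on the corresponding summand of $G(D)$, there is a model such that $Z_S=f_\Gamma$ on this summand, and $Z_S=0$ on all other graphs with no more edges than $\Gamma$.}

Choose a vertex $r$ and a spanning tree of $\Gamma$. For an edge $e$ of the tree, let $B_e=\bigotimes D((v))$, the product being over the vertices which $e$ separates from $r$ in the tree. For the other edges let $B_e=\ground$. If $e$ consists of half-edges $h,h'$, with $h$ nearer to $r$ in the case of a tree edge, put $Y_h=B_e$ and $Y_{h'}=B_e^*$. Give $Y=\bigoplus_hY_h$ the hyperbolic form pairing $Y_h$ with $Y_{h'}$.

For each vertex $v$ we define an even chain map
\[
\sigma_v:D((v))\otimes\bigotimes_{h\text{ at }v}Y_h\to\ground .
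\]
If $v\neq r$, let $e$ be the tree edge leading from $v$ towards $r$. The source of $\sigma_v$ is then $B_e\otimes B_e^*$, and $\sigma_v$ is the evaluation map. The source of $\sigma_r$ is $\bigotimes_vD((v))$, and we take $\sigma_r=f_\Gamma/|\Aut\Gamma|$. Contracting all the $\sigma_v$ along $\Gamma$ passes every decoration to the root, and so gives $f_\Gamma/|\Aut\Gamma|$.

Define $S$ on $D((n))\otimes Y^{\otimes n}$ as the sum of the maps $\sigma_v$, extended by zero, over all $n$-valent vertices $v$ and all bijections between the $n$ slots and the half-edges at $v$. Expand $Z_S$ on a graph $\Gamma'$ according to the summands $Y_h$. A term can be non-zero only if it takes edges of $\Gamma'$ to edges of $\Gamma$, and the half-edges at each vertex bijectively to those at a vertex of $\Gamma$. Thus the terms are indexed by coverings $\Gamma'\to\Gamma$. If $\Gamma'$ has no more edges than $\Gamma$, a covering is an isomorphism. So $Z_S$ vanishes on $\Gamma'$ unless $\Gamma'\cong\Gamma$, and in that case each automorphism contributes $f_\Gamma/|\Aut\Gamma|$.
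\end{proof}

\section{Main theorem: realization of correlators}

We keep the notation $\M$, $\O$ of Section 3.

\begin{theorem}\label{main}
Let $A$ be an $\O$-algebra of countable dimension with an arbitrary system of correlators $T$. Then there is a locally finite $\M$-algebra $V$, obtained from $A$ by freely adjoining a dg vector space of countable dimension, whose correlators extend $T$. If $\M$ and $A$ have zero differential, or are purely even, the same can be required of $V$.
\end{theorem}

Let $U$ be a finite-dimensional non-degenerate dg subspace of an algebra with correlators. We say that $U$ is \emph{exact} for a diagram $\delta$ if all the labellings of $\delta$ by $\iota$ and $C_U$ have the same value. This property persists when the algebra and its correlators are extended.

\begin{prop}\label{step}
Let $A$ be an $\O$-algebra with a system of correlators $T$. Suppose we are given a finite-dimensional subspace $L\subset A$ and finitely many diagrams over $A$. Then $T$ extends to an algebra $A[W]$, with $W$ finite dimensional, which has a finite-dimensional non-degenerate dg subspace $U\supset L$ exact for all the given diagrams.
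\end{prop}

\begin{proof}
\emph{Step 1: making $L$ non-degenerate.} Enlarge $L$ to a finite-dimensional direct summand of the complex $A$, with projection $\pi:A\to L$, and put $N=L^*$. Using Lemma \ref{extend}, extend $T$ to $B=A[N]$ by the pairing
\[
A\otimes N\xrightarrow{\pi\otimes 1}L\otimes L^*\to\ground
\]
on the genus zero part of $D_A((1))\otimes N$, and by zero on the other new summands. Then $N$ is isotropic and pairs perfectly with $L$. Hence $K=L\oplus N$ is a non-degenerate dg subspace of $B$. Write $C=C_K$.

\emph{Step 2: adjoining a model.} The functional $f=T\circ\mu$ is a cocycle on $G(D_B)$. Let $\Sigma$ be a finite set of diagrams over $B$; it will be specified in Step 3 and depends only on $K$ and the given diagrams. By Lemma \ref{free} there is a model $(Y,S)$ with $Z_S=f$ on $\Sigma$. Denote its form by $(\,,)$ and the inverse of this form by $c\in Y\otimes Y$.

We extend $T$ to $B[Y]$ using the maps $S$. It remains to choose the restriction of $\langle\,,\rangle$ to $Y$. The pairing between $B$ and $Y$ is already determined by $S$. So is, therefore, the chain map $P:Y\to K$ defined by $\langle Py,u\rangle=\langle y,u\rangle$ for $u\in K$. Put
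\[
\langle y,y'\rangle=(y,y')+\langle Py,Py'\rangle .
\]
Then $(1-P)Y$ is orthogonal to $K$, and $\langle y-Py,y'-Py'\rangle=(y,y')$. Consequently $U=K\oplus(1-P)Y$ is a non-degenerate dg subspace of $B[Y]=A[N\oplus Y]$ containing $L$, and
\begin{equation}\label{casimir}
C_U=C+c-(P\otimes1)c-(1\otimes P)c+(P\otimes P)c .
\end{equation}

\emph{Step 3: exactness.} Label one of the given diagrams by $\iota$ and $C_U$, and expand each $C_U$ using \eqref{casimir}. The last three terms can be drawn by subdividing the edge with bivalent vertices carrying the form $\langle\,,\rangle$. The segments are labelled $(C,c)$, $(c,C)$ and $(C,c,C)$ respectively.

Now insert all the tensors $C$ into their slots, expanding them in a homogeneous basis of $K$. Each auxiliary bivalent vertex becomes a univalent vertex decorated by an element of $B\subset D_B((1))$. Finally compose along all the edges labelled $\iota$. The result is a linear combination of products of diagrams over $B$, all of whose edges are labelled $c$. Only finitely many diagrams arise in this way from all our labellings, and they do not depend on $Y$. We take $\Sigma$ to consist of those with at least one edge.

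By the definition of the extended correlators, the value of $\sigma\in\Sigma$ with all edges labelled $c$ is $Z_S(\sigma)$. This equals $f(\sigma)$, which is the value of $\sigma$ with all edges labelled $\iota$. So we may replace $c$ by $\iota$ throughout the expansion. After this replacement each of the chains $(C,\iota)$, $(\iota,C)$ and $(C,\iota,C)$ has the same effect as the label $C$. Thus \eqref{casimir} becomes
\[
C+\iota-C-C+C=\iota ,
\]
and the value of our labelling equals the value of the diagram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct algebras $A=A_0\subset A_1\subset\cdots$ with compatible correlators, and finite-dimensional non-degenerate dg subspaces $U_m\subset A_m$ with $0=U_0\subset U_1\subset\cdots$. The union of the $A_m$ will be $V$.

Before step $m$ we choose a vector $a_m\in A_{m-1}$ and a diagram $\delta_m$ over $A_{m-1}$. All the spaces $A_m$ and $D_{A_m}((n))$ have countable dimension. By diagonal bookkeeping we can therefore arrange that, in the end, the $a_m$ span $V$ and every diagram over $V$ is a linear combination of those $\delta_m$ which have the same underlying graph.

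At step $m$ apply Proposition \ref{step} to $A_{m-1}$, with $L=U_{m-1}+\ground a_m$. For the finite set of diagrams take all components obtained from $\delta_1,\dots,\delta_m$ by cutting some edges and filling the new slots with vectors from a homogeneous basis of $U_{m-1}$. This gives $A_m$ and $U_m$ with the following property.
\begin{itemize}
\item[$(*_m)$] Let $i\leq m$, and label $\delta_i$ by $\iota$, $C_{U_m}$ and tensors in $U_{m-1}\otimes U_{m-1}$. Then changing a label $\iota$ to $C_{U_m}$ does not change the value.
\end{itemize}
Put $V_m=U_m\cap U_{m-1}^\perp$. Since the $U_m$ exhaust $V$, the $V_m$ form a block decomposition, and $C_{V_m}=C_{U_m}-C_{U_{m-1}}$.

We claim that a colouring of $\delta_i$ whose largest colour $m$ exceeds $i$ has value zero. By $(*_m)$ we may relabel the edges of colour $m$ by $\iota-C_{U_{m-1}}$. Every other edge is labelled either by $C_{U_{m-1}}-C_{U_{m-2}}$ or by a tensor in $U_{m-2}\otimes U_{m-2}$. Fix an edge $e$ of colour $m$ and expand all the labels except that of $e$. Since $m-1\geq i$, property $(*_{m-1})$ applies to every term and shows that it vanishes. This proves the claim.

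So only colours up to $i$ contribute to $\delta_i$. The sum over these colourings is the value of $\delta_i$ with all edges labelled $C_{U_i}$, which by $(*_i)$ is the value of $\delta_i$. By multilinearity $V$ is locally finite.

The generators adjoined in Proposition \ref{step} are built from duals and tensor products of subspaces of $A$ and $D_B$. This gives the last assertion of the theorem.
\end{proof}

We now specialize to Kontsevich's construction. Let $\O$ be a cyclic operad, and let $I\subset\Ob$ be the ideal generated by the boundaries. It is spanned by graphs in which some vertex is decorated by a boundary.

\begin{cor}\label{cocycles}\
\begin{enumerate}
\item Let $\varphi$ be a cocycle on $\Ob((0))$. Any cyclic $\O$-algebra $A$ of countable dimension embeds, preserving the form, in a summable cyclic $\O$-algebra $V$ of countable dimension with $Z_V=\varphi$.
\item A cocycle on $\Ob((0))$ equals $Z_V$ for a summable algebra $V$ with zero differential if and only if it vanishes on $I((0))$.
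\item For any sequence of cocycles $\varphi_1,\varphi_2,\dots$ there is a single cyclic $\O$-algebra with a sequence of block decompositions, the $k$-th of which is summable with cocycle $\varphi_k$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $\M=\Ob$. Define $T$ in genus zero by the form on $A$, on $\Ob((0))$ by $\varphi$, and by zero on all terms of positive genus with at least one filled slot. This respects \eqref{graft}. Now apply Theorem \ref{main} and Lemma \ref{class}.

(2) If $V$ has zero differential, boundaries act by zero, so every colouring of a graph in $I$ has value zero. For the converse, apply Theorem \ref{main} to $A=0$ and $\M=\Ob/I$, which has zero differential.

(3) Start with $A=0$ and the systems $T^{(k)}=\varphi_k$. Run the proof of Theorem \ref{main} for all $k$ in turn, returning to each $k$ infinitely often and keeping a separate sequence of subspaces $U_m$ for each. Whenever generators are adjoined for one system, extend every other system by the same genus zero part, and by zero on the new summands of positive genus. Lemma \ref{extend} allows this. In the limit all the systems define the same cyclic algebra.
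\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Part (1) is Corollary \ref{cocycles}(1) for the $A_\infty$-operad.

For part (2), grade $\Ob((0))$ by the number of vertices, that is, of generating operations. The differential splits one vertex into two, so $I$ is homogeneous. Its two-vertex part consists of the boundaries of one-vertex graphs. Hence any cocycle supported on two-vertex graphs vanishes on $I((0))$, and Corollary \ref{cocycles}(2) applies to it. A ribbon graph of genus $g$ with one face and $k$ vertices has degree $4g-2-k$. So every class in $H^{4g-4}(M_{g,1})$ is represented by such a cocycle.

By \cite{CGP} there is a non-zero class $\alpha\in H^{4g-6}(M_g;\mathbb Q)$ for $g=3$, $g=5$ and $g\geq7$. Let $\pi:M_{g,1}\to M_g$ be the universal curve. The class $\psi\,\pi^*\alpha$ has degree $4g-4$ and is non-zero, since $\pi_*(\psi\,\pi^*\alpha)=(2g-2)\alpha$. It is not tautological, because the tautological ring of $M_{g,1}$ vanishes above real degree $2g-2$ \cite{Loo}.
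\end{proof}

\begin{rem}\
\begin{itemize}
\item By Proposition \ref{blocks} all our algebras have Hodge decompositions, so the minimal model theorem of \cite{CL} applies to them. We do not claim that the resulting minimal models are summable. We also do not know whether every even class has a representative vanishing on $I((0))$.
\item In \cite[Remark 4.4]{CL} the characteristic class is an invariant of the algebra, under the assumption that its homology is finite dimensional. Corollary \ref{cocycles}(3) shows that this invariance fails for general summable algebras, although every sum involved is finite.
\item In finite dimensions a nilpotent operator has trace zero, which is a constraint not implied by the axioms of a modular operad. Theorem \ref{main} shows that locally finite algebras obey no such additional constraints: any linear functional allowed by the relations of $\M$ occurs.
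\end{itemize}
\end{rem}

\begin{example}\
\begin{enumerate}
\item For the $C_\infty$-operad the homology of $\Ob((0))$ is $\bigoplus_{r\geq2}H_*(\Out(F_r);\ground)$, see \cite{K1,CV}. So every element of $\prod_rH^{\mathrm{even}}(\Out(F_r);\ground)$ is the class of a summable cyclic $C_\infty$-algebra. Two-vertex graphs have degree $2r-4$. As in the last proof, every class of this degree therefore comes from an algebra with zero differential. In particular, such algebras detect each non-zero Morita class in $H_{4k}(\Out(F_{2k+2}))$.

\item Let $\O$ be the Lie operad and let $A$ be the free Lie algebra on one even generator $x$. Then $D_A((0))$ is the space of connected Jacobi diagrams with any number of unlabelled legs, modulo antisymmetry and the IHX relation. Let $w$ be any linear functional on this space. Theorem \ref{main} gives an ordinary \emph{free} Lie algebra of countable rank containing $x$, with a non-degenerate invariant form and a block decomposition. In it the state sum of every connected Jacobi diagram $\delta$, with $x$ on all the legs, is finite and equals $w(\delta)$.

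Jacobi diagrams with at least one leg in each component span a space isomorphic to the space of chord diagrams \cite{BN}. It is a polynomial algebra on the connected diagrams, so its characters separate its elements. Hence summable Lie algebras detect every non-zero element of it, including those which Vogel \cite{Vog} showed to be invisible to semisimple Lie algebras and superalgebras.

\item Let $\M((g,n))=H_*(\overline M_{g,n};\ground)$ and let $\gamma\in H^*(\overline M_{g,n};\ground)$ be homogeneous, with $n\geq1$. Take for $A$ the free algebra on $v_1,\dots,v_n$, where $v_1$ has the parity of $\gamma$ and the other generators are even. Put $T(x\otimes v_1\otimes\dots\otimes v_n)=\gamma(x)$ for $x\in\M((g,n))$, and extend by zero. Theorem \ref{main} gives a cohomological field theory $\Omega$ without unit, of countable rank and with finite gluing sums over blocks, such that $\Omega_{g,n}(v_1,\dots,v_n)=\gamma$. In contrast with the finite-rank construction of \cite{PZ}, no condition is imposed on the restriction of $\gamma$ to the boundary.
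\end{enumerate}
\end{example}

\end{document}
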